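\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Subgroups of bounded rank in polycyclic groups]{Classifying spaces for families of subgroups of bounded rank in virtually polycyclic groups}
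\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a virtually polycyclic group and let $\cH_k$ be the family of its subgroups of Hirsch length at most $k$. We compute the minimal dimension of a classifying space for $\cH_k$, for every $G$ and every $k$, as a maximum over explicit sections of $G$. The value was known for $k\le1$, by work of L\"uck and Weiermann, and for virtually abelian groups, by work of Le\'on \'Alvarez. For the family of virtually abelian subgroups of rank at most $k$ we prove a lower bound valid in all groups, and we deduce exact values for nilpotent groups of class two and for mapping class groups of surfaces with boundary. We also compute the Bredon cohomological dimension of $\Z^n$ for every family. The proofs rest on the equivariant topology of the lattice of commensurability classes and on Dirichlet's unit theorem.
\end{abstract}
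\maketitle

\section{Introduction}

\noindent A \emph{family} $\cF$ in a group $G$ is a non-empty set of subgroups that contains the conjugates and the subgroups of each of its members. A $G$-CW-complex $X$ is a \emph{model for} $E_\cF G$ if $X^H$ is contractible for $H\in\cF$ and empty for all other $H$. We write $\gd_\cF(G)$ for the least dimension of a model, and $\cd_\cF(G)$ for the Bredon cohomological dimension. By \cite[Theorem 0.1]{LM},
\begin{equation}\label{eq:LM}
\cd_\cF(G)\le\gd_\cF(G)\le\max\{\cd_\cF(G),3\}.
\end{equation}

Let $h$ denote Hirsch length. For $k\ge0$ consider the families
\begin{align*}
\cF_k&=\{H\le G\mid H\text{ is virtually }\Z^r\text{ with }r\le k\},\\
\cH_k&=\{H\le G\mid H\text{ is virtually polycyclic and }h(H)\le k\}.
\end{align*}
They coincide if $G$ is virtually abelian, and they coincide in every group if $k\le 2$.

Suppose that $G$ is virtually polycyclic. Then $\gd_{\cH_0}(G)=h(G)$ \cite[Example 5.26]{Lu05}. L\"uck and Weiermann determined $\gd_{\cH_1}(G)$, which is $h(G)-1$, $h(G)$ or $h(G)+1$ \cite[Theorem 5.13]{LW}. The bound $\gd_{\cH_k}(G)\le h(G)+k$ was proved for $\Z^n$ in \cite{CMNP}, for virtually abelian groups in \cite{Pr}, and in general by Moreno \cite{Mo}. Le\'on \'Alvarez \cite[Theorem 1.1]{LA} showed that it is attained when $G$ is virtually $\Z^n$ and $k<n$. These results leave the following problem.

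\begin{question}
What is $\gd_{\cH_k}(G)$ for an arbitrary virtually polycyclic group $G$ and an arbitrary $k$?
\end{question}

Theorem \ref{thm:main} gives a complete answer. We now state it, together with our results on $\cF_k$ and on other families.

\subsection*{The $\cH_k$-dimension of virtually polycyclic groups}
For $k\ge h(G)$ a point is a model, so we assume $k<h(G)$.

\begin{definition}\label{def:frame}
A \emph{$k$-frame} of $G$ consists of subgroups $A\trianglelefteq K\le G$, a decomposition $K/A=V\rtimes\Lambda$, and free abelian subgroups $M_0,\dots,M_p$ of $K/A$, normalized by $\Lambda$ and of ranks $d_0,\dots,d_p\ge1$, such that:
\begin{enumerate}
\item[(F1)] for some $0\le s\le p$, the groups $M_0,\dots,M_s$ generate their direct product inside $\Lambda$, and $V=M_{s+1}\times\dots\times M_p$;
\item[(F2)] each finite index subgroup of $\Lambda$ acts irreducibly on each $M_i\otimes\Q$;
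\item[(F3)] $d_0\le d_i$ for all $i$, and $d_0\le h(N)$ for every infinite $N\le\Lambda$ whose normalizer has finite index in $\Lambda$;
\item[(F4)] $h(A)+d_1+\dots+d_p\le k<h(A)+d_0+d_1+\dots+d_p$.
\end{enumerate}
The \emph{weight} of the frame is $h(\Lambda)+p$. We denote by $D_k(G)$ the largest weight of a $k$-frame.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be virtually polycyclic and let $0\le k<h(G)$. Then
\[\gd_{\cH_k}(G)=\cd_{\cH_k}(G)=D_k(G).\]
\end{theorem}

In particular these dimensions are commensurability invariants, and we obtain $\gd_{\cF_2}(G)$ for all virtually polycyclic $G$. If $G$ is virtually nilpotent, then every $M_i$ is cyclic and virtually central. Absorbing $V$ into $\Lambda$ gives a shorter formula.

\begin{corollary}\label{cor:nil}
Let $G$ be finitely generated and virtually nilpotent, and let $0\le k<h(G)$. Then $\gd_{\cH_k}(G)$ is the maximum of $h(K)+k-2h(A)$ over all $A\trianglelefteq K\le G$ such that $h(A)\le k$ and the center of $K/A$ contains $\Z^{k+1-h(A)}$.
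\end{corollary}

For a virtually $\Z^n$ group the maximum is $n+k$, attained at $A=1$. This is the theorem of Le\'on \'Alvarez. For general $G$ the factor $V$ cannot be omitted; see Example \ref{ex:units}.

\subsection*{The $\cF_k$-dimension and centralizers}
By \cite[Corollary 1.2]{LA}, a subgroup $\Z^n$ with $n>k$ forces $\cd_{\cF_k}(G)\ge n+k$. We show that $\Z^n$ can be replaced by any subgroup with a large center.

\begin{theorem}\label{thm:cent}
\begin{enumerate}[(a)]
\item If $G$ is any group and $B\le G$ is isomorphic to $\Z^{k+1}$, then $\cd_{\cF_k}(G)\ge\cd_{\cF_0}(C_G(B))+k$.
\item If $G$ is virtually polycyclic and $k\ge1$, then $\cd_{\cF_k}(G)\le h(G)+k$. Equality holds if and only if some finite index subgroup of $G$ has a central $\Z^{k+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $G$ be finitely generated and virtually nilpotent of class at most two. Let $n$ be the largest rank of an abelian subgroup, and let $0\le k<n$. Then $\gd_{\cF_k}(G)=\cd_{\cF_k}(G)$, and this number is the maximum of $h(L)+k-2h(A)$ over all $A\le B\le L\le G$ with $B\cong\Z^{k+1}$, $h(A)\le k$ and $[L,B]\le A$.
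\end{theorem}

\subsection*{Arbitrary families}
Call a family \emph{saturated} if it contains every subgroup commensurable with one of its members. The saturated families of $\Z^n$ correspond to the non-empty sets $\cP$ of subspaces of $\Q^n$ that are closed under taking subspaces.

\begin{theorem}\label{thm:all}
\begin{enumerate}[(a)]
\item If $G$ is polycyclic, then $\cd_\cF(G)$ is finite if and only if $\cF$ is saturated.
\item For the saturated family $\cF$ of $\Z^n$ corresponding to $\cP$, the number $\cd_\cF(\Z^n)$ is the maximum of $n-\dim W+j$ over all $W\in\cP$ and $j\ge0$ such that $\widetilde H^{j-1}(\cP_{>W};M)\ne0$ for some abelian group $M$.
\end{enumerate}
\end{theorem}

For every saturated family in a virtually polycyclic group, Theorem \ref{thm:local} expresses $\cd_\cF(G)$ through the equivariant cohomology of links in a poset. For $\cF_k$ with $k\ge3$ we do not in general reduce that expression to a formula in Hirsch lengths. Example \ref{ex:graph} shows the obstacle: already in class two, the value for large $k$ detects arbitrarily long cycles in a graph.

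\subsection*{Outline of the paper}
Section \ref{sec:pre} collects facts on posets and commensurability classes. In Section \ref{sec:local} we build a model over the poset of classes and reduce dimension estimates to fixed subposets. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:app} contains the remaining proofs and some examples.

\section{Preliminaries}\label{sec:pre}

\subsection*{Bredon cohomology}
For a $\Gamma$-CW-pair $(Y,Y')$, let $\cd_\Gamma(Y,Y')$ be the supremum of the $n$ such that $H^n_\Gamma(Y,Y';\cM)\neq0$ for some Bredon module $\cM$, with $\sup\emptyset=-\infty$. Thus $\cd_\cF(G)=\cd_G(E_\cF G)$. Equivalently, $\cd_\Gamma(Y,Y')\le n$ if and only if the Bredon chain complex is chain homotopy equivalent to a complex of projectives that vanishes above degree $n$; see \cite[\S11]{Lu89}.

Free Bredon modules remain free under restriction to a subgroup, under passage to the fixed points of a normal subgroup, and under objectwise tensor products. Hence $\cd_\Gamma$ does not increase under the first two operations, and it is subadditive for products of pairs.

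The number $\cd_\Gamma(Y,Y')$ depends only on the set $\Sigma$ of cells of $Y-Y'$ and their incidences, and we also write it as $\cd_\Gamma\Sigma$. Let $\Sigma'\subseteq\Sigma$ be invariant and closed under taking faces in $\Sigma$, and put $\Sigma''=\Sigma-\Sigma'$. The long exact sequence gives
\begin{align}
\cd_\Gamma\Sigma&\le\max\{\cd_\Gamma\Sigma',\ \cd_\Gamma\Sigma''\},\label{eq:1}\\
\cd_\Gamma\Sigma''&\le\max\{\cd_\Gamma\Sigma,\ \cd_\Gamma\Sigma'+1\},\label{eq:2}\\
\cd_\Gamma\Sigma'&\le\max\{\cd_\Gamma\Sigma,\ \cd_\Gamma\Sigma''-1\}.\label{eq:3}
\end{align}
Suppose that $\Sigma$ has a finite invariant filtration in which each layer is a disjoint union of \emph{pieces}, permuted by $\Gamma$ and with no face relations between distinct pieces. By \eqref{eq:1}, $\cd_\Gamma\Sigma$ is at most the supremum of the dimensions of the pieces, each computed for its stabilizer.

\subsection*{Posets}
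Let $\cQ$ be a $\Gamma$-poset of finite length with least element $A$. Let $\Sigma(\cQ)$ be the set of chains containing $A$, viewed as simplices of the order complex, and put
\[\delta(\cQ)=\cd_\Gamma\Sigma(\cQ)=\cd_\Gamma(|\cQ|,|\cQ-\{A\}|).\]
This number is at most the length of $\cQ$. It depends only on the $\Gamma$-homotopy type of $\cQ-\{A\}$, and it is $-\infty$ if that poset is $\Gamma$-contractible. We use freely that equivariant poset maps $f\le g$ are $\Gamma$-homotopic \cite{TW}.

For $B\in\cQ$, let $\eps(B)$ be $\cd_{\Gamma_B}$ of the set of chains that begin at $A$ and end at $B$. Then $\eps(A)=0$, and $\eps(B)=\delta([A,B))+1$ for $B>A$. A subposet is always considered with the action of the stabilizer of the data that define it.

\begin{lemma}\label{lem:apt}
Suppose that the poset of proper subsets of $\{0,\dots,p\}$ embeds in the fixed poset $\cQ^\Gamma$, with $\emptyset\mapsto A$, and that one of its maximal chains $\sigma$ is a maximal chain of $\cQ$. Then $\cd_\Gamma(Y\times\Sigma(\cQ))\ge\cd_\Gamma(Y)+p$ for every $\Gamma$-CW-complex $Y$.
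\end{lemma}
\begin{proof}
The embedded poset is a subdivided $p$-simplex with barycenter $A$. Its fundamental class is a $\Gamma$-fixed cycle of $\Sigma(\cQ)$. Taking the coefficient of $\sigma$ is an equivariant cocycle, because $\sigma$ is maximal, and its value on the cycle is $\pm1$. So the constant module $\underline\Z$, placed in degree $p$, is a retract of the Bredon chain complex of $\Sigma(\cQ)$. Now tensor with the chain complex of $Y$.
\end{proof}

The next lemma adapts the complementation formula of Bj\"orner and Walker \cite{BW}.

\begin{lemma}\label{lem:comp}
Let $\cQ$ be an invariant lower set in a $\Gamma$-lattice of finite length with least element $A$. Let $m>A$ be a $\Gamma$-fixed element of the lattice. For $B\in\cQ$ put $\cR_B=\{x\in\cQ\mid x=B\vee(x\wedge m)\}$. Then
\[\delta(\cQ)\le\sup\{\eps(B)+\delta(\cR_B)\mid B\in\cQ,\ B\wedge m=A,\ B\vee m\notin\cQ\}.\]
\end{lemma}
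\begin{proof}
Assign to each chain in $\Sigma(\cQ)$ its largest element $B$ with $B\wedge m=A$, and filter by the height of $B$. The piece belonging to $B$ consists of the unions of a chain from $A$ to $B$ with a possibly empty chain in
\[\cQ_B=\{x\in\cQ\mid x>B,\ x\wedge m>A\}.\]
Its chain complex is a tensor product, so its dimension is at most $\eps(B)+\delta(\{B\}\cup\cQ_B)$. The map $x\mapsto B\vee(x\wedge m)\le x$ is an equivariant deformation retraction of $\cQ_B$ onto $\cR_B-\{B\}$. If $B\vee m\in\cQ$, this last poset has a greatest element, so $\delta(\cR_B)=-\infty$.
\end{proof}

\subsection*{Commensurability classes}
For subgroups of $G$, write $[H]\le[H']$ if $H\cap H'$ has finite index in $H$. This orders the commensurability classes, which we simply call \emph{classes}. The stabilizer $G_x$ of a class $x$ is its commensurator. We write $1$ for the class of finite subgroups.

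Now let $G$ be virtually polycyclic. The classes form a lattice of finite length, on which $h$ is strictly increasing. We say that $y$ \emph{normalizes} $x$ if $y\le[G_x]$. We need the following facts; see \cite{Se} for general background.

\smallskip
(P1) Every $H\le G$ has a finite index subgroup whose normalizer is $G_{[H]}$ \cite[Theorem 10]{CKRW}. Hence, if $y$ normalizes $x$, the join $x\vee y$ is represented by a product of subgroups, and we write it as $xy$. It satisfies $h(xy)=h(x)+h(y)-h(x\wedge y)$ and Dedekind's modular law. The quotient $xy/x$ is defined up to commensurability.

Group-theoretic terms applied to classes and their quotients (normal, abelian, central, $[x,y]\le z$) refer to sufficiently small representatives. For instance, the center of a class is represented by the elements that centralize a finite index subgroup. A frame can be specified by classes: choose representatives with $K/A$ torsion-free, so that finite intersections and finite commutator subgroups become trivial.

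\smallskip
(P2) Let $F$ be the class of the Fitting subgroup. It is nilpotent and $G$-fixed, and $G/F$ is abelian by Mal'cev's theorem. So $[x,y]\le x\wedge F$ whenever $y$ normalizes $x$.

\smallskip
(P3) An abelian quotient of classes normalized by $\Lambda$ determines a rational vector space $W$, which we call a \emph{$\Lambda$-module}. Its \emph{submodules} are the subspaces invariant under a finite index subgroup. They correspond to the intermediate classes normalized by $\Lambda$. We write $\ell(W)$ for the composition length.

If $W$ is simple, then by the Lie--Kolchin theorem and Schur's lemma $W$ is a number field on which $\Lambda$ acts through units. By Dirichlet's theorem, the image of $\Lambda$ has rank at most $\dim W-1$. It follows that a semisimple module $W$ remains semisimple for every smaller class, and that
\begin{equation}\label{eq:dir}
h(C_\Lambda(W))\ge h(\Lambda)-\dim W+\ell(W).
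\end{equation}
A minimal non-trivial normal class is abelian, is a simple module, and is centralized by every nilpotent normal class. Products of such classes are semisimple modules.

\smallskip
(P4) We have $\gd_{\cF_0}(G)=\cd_{\cF_0}(G)=h(G)$ \cite[Example 5.26]{Lu05}.

\begin{lemma}\label{lem:soc}
Let $\cQ$ be the poset of proper submodules of a non-zero module $W$. If $W$ is semisimple, then $\delta(\cQ)\le\ell(W)-1$. Otherwise $\delta(\cQ)=-\infty$.
\end{lemma}
\begin{proof}
The length of $\cQ$ is $\ell(W)-1$. If the socle $S$ is a proper submodule, then $x\ge x\cap S\le S$ contracts $\cQ-\{0\}$.
\end{proof}

\section{A local formula for the $\cF$-dimension}\label{sec:local}

Let $G$ be any group and let $\cF$ be a saturated family contained in some $\cH_k$. Let $\cP$ be the poset of classes of members of $\cF$. For $A\in\cP$, let $E(A)$ be a model for the family $\{H\le G_A\mid[H]\le A\}$ of $G_A$, and put $\Sigma(A)=\Sigma(\cP_{\ge A})$.

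The model in the next proof performs the iterated push-outs of \cite{LW,Mo} in a single step. Dimension formulas of the same shape, for cocompact actions, appear in \cite{DM,PP}.

\begin{theorem}\label{thm:local}
$\cd_\cF(G)=\sup_{A\in\cP}\cd_{G_A}(E(A)\times\Sigma(A))$.
\end{theorem}
\begin{proof}
Let $\Omega=\bigsqcup_{H\in\cF}G/H$. For $x\in\cP$, take as $E(x)$ the realization of the simplicial set of all tuples of points $\omega\in\Omega$ with $[G_\omega]\le x$. For $H\le G$, the space $E(x)^H$ is contractible if $[H]\le x$ and empty otherwise. Also $gE(x)=E(gx)$, and $E(x)\subseteq E(y)$ when $x\le y$. So
\[X=\bigcup_{\sigma}E(\min\sigma)\times|\sigma|,\]
where $\sigma$ runs over the chains of $\cP$, is a $G$-CW-complex. If $H\notin\cF$, then $X^H$ is empty. If $H\in\cF$, then $X^H$ is a homotopy colimit of contractible spaces over $\{x\in\cP^H\mid x\ge[H]\}$, a poset with a least element. Hence $X$ is a model for $E_\cF G$. Filter it by decreasing $h(\min\sigma)$. The pieces are the $E(A)\times\Sigma(A)$, which proves the inequality $\le$.

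For the converse, let $H\le G_A$ satisfy $[H]\le A$. A representative of $A$ has finitely many $H$-conjugates. If $H_1$ is their intersection, then $HH_1$ lies in the class $A$. It follows that the tuples of points with $[G_\omega]=A$ form a subcomplex $E'(A)$ that is $G_A$-homotopy equivalent to $E(A)$. All isotropy groups of $E'(A)\times\Sigma(A)$ lie in the class $A$. So the cohomology of this piece depends only on the values of the coefficient module on that class.

Let $\cM$ be a Bredon module for $G_A$. A $G$-map $G/H\to G/H'$ with $[H]=[H']=A$ is given by an element of $G_A$, and it factors only through orbits $G/S$ with $[S]$ conjugate to $A$. Therefore there is a Bredon module for $G$ that agrees with $\cM$ on the class $A$ and vanishes outside the conjugates of $A$. With these coefficients the pieces belonging to non-conjugate classes have no cohomology. So the cohomology of $X$ is $H^*_{G_A}(E(A)\times\Sigma(A);\cM)$.
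\end{proof}

Assume now that $G$ is virtually polycyclic. A pair of classes $(A,L)$ is \emph{admissible} if $A\in\cP$, $A\le L$, and $L$ normalizes $A$. For such a pair put
\begin{align*}
\cP(A,L)&=\{x\in\cP\mid x\ge A,\ L\text{ normalizes }x\},\\
\Sigma(A,L)&=\{\sigma\in\Sigma(A)\mid[G_\sigma]=L\}.
\end{align*}
Both sets carry an action of $G_A\cap G_L$. For fixed $A$, the sets $\Sigma(A,L)$ are the pieces of the filtration of $\Sigma(A)$ by decreasing $h(G_\sigma)$.

\begin{proposition}\label{prop:fixed}
Suppose that $h(L/A)+\delta(\cP(A,L))\le D$ for all admissible pairs. Then $\cd_\Gamma(E(A)\times\Sigma(A,L))\le D$ for all admissible pairs and all $\Gamma\le G_A\cap G_L$. Consequently $\cd_\cF(G)\le D$.
\end{proposition}
\begin{proof}
It is enough to treat $\Gamma=G_A\cap G_L$. We first show that $\cd_\Gamma\Sigma(A,L)\le D-h(L/A)$, by descending induction on $h(L)$. The complement of $\Sigma(A,L)$ in $\Sigma(\cP(A,L))$ is closed under faces, and it is filtered with pieces $\Sigma(A,L')$ for $L'>L$. By induction its dimension is at most $D-h(L/A)-1$. The claim follows from \eqref{eq:2} and the hypothesis.

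Filtering by the dimension of $\sigma$ gives a spectral sequence
\[H^i_\Gamma(\Sigma(A,L);\cM^j)\Longrightarrow H^{i+j}_\Gamma(E(A)\times\Sigma(A,L);\cM),\]
where $\cM^j(\Gamma/S)=H^j_S(E(A);\cM)$. The stabilizers $S$ that occur lie in the class $L$. By (P1), $E(A)$ is then a classifying space for proper actions of a quotient of $S$ of Hirsch length $h(L/A)$. By (P4), the terms with $j>h(L/A)$ vanish. This proves the first assertion, and the second follows from Theorem \ref{thm:local}.
\end{proof}

\section{The $\cH_k$-dimension of a virtually polycyclic group}\label{sec:main}

In this section $G$ is virtually polycyclic, $0\le k<h(G)$, $\cF=\cH_k$ and $D=D_k(G)$. We prove in turn that $\cd_{\cH_k}(G)\le D$, that $\cd_{\cH_k}(G)\ge D$, and that $\gd_{\cH_k}(G)=D$.

Let $A$ be maximal among the normal classes with $h(A)\le k$. A non-trivial normal class of $G/A$ of least Hirsch length gives a frame with $p=0$ and $\Lambda=G/A$. So frames exist, and
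\begin{equation}\label{eq:triv}
D\ge h(G/A)\ge1.
\end{equation}
Most other frames that we need come from the following lemma.

\begin{lemma}\label{lem:lines}
Work in a section of $G$ whose kernel has Hirsch length $a$. Let $\Lambda$ be a class, let $T\le\Lambda$ be central of rank $j\ge1$, and let $W$ be an abelian class, normalized by $\Lambda$ and semisimple as a $\Lambda$-module. If $T\wedge W=1$ and $a+j+\dim W=k+1$, then $D\ge h(\Lambda)+j+\ell(W)-1$.
\end{lemma}
\begin{proof}
Write $W=(W\wedge\Lambda)\oplus V$, so that $W\Lambda=V\rtimes\Lambda$. Take for the $M_i$ first $j$ independent lines in $T$, then the simple summands of $W\wedge\Lambda$, and then those of $V$. Since $d_0=1$, this is a frame.
\end{proof}

We next study intervals. The argument is analogous to that of Kratzer and Th\'evenaz for finite solvable groups \cite{KT}.

\begin{lemma}\label{lem:int}
Let $(A,L)$ be admissible and let $B\in\cP(A,L)$ satisfy $\eps(B)\ne-\infty$. Put $A_0=A\wedge F$ and $U=B\wedge F$. Then $U/A_0$ is an abelian quotient, and there is $C\in\cP(A,L)$ such that:
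\begin{enumerate}[(a)]
\item $B=CU$ and $C\wedge F=A_0$, so that $C/A_0$ is central in $LC/A_0$;
\item $U/A_0$ is a semisimple $LC$-module;
\item $\eps(B)\le h(C/A)+\ell(U/A_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All intervals are taken among the classes normalized by $L$. Let $U'=[U,U]$. If $x\le B$ and $xU'=B$, then $(x\wedge U)U'=U$. Since $U$ is nilpotent, this gives $x\ge U$, and so $x=B$. Therefore, if $U'\not\le A$, the maps $x\le xU'\ge AU'$ contract the open interval $(A,B)$, contrary to the hypothesis. Hence $U'\le A_0$.

If $U=A_0$, take $C=B$. Otherwise apply Lemma \ref{lem:comp} to $[A,B)$ with $m=AU$. It gives a class $C$ with $C\wedge AU=A$ and $CU=B$ such that
\[\eps(B)-1\le\eps(C)+\delta(\cR_C).\]
Then $C\wedge F=C\wedge U=A_0$, and (P2) gives the centrality in (a). The map $x\mapsto(x\wedge U)/A_0$ identifies $\cR_C=[C,B)$ with the poset of proper $LC$-submodules of $U/A_0$. Now (b) and (c) follow from Lemma \ref{lem:soc} and the inequality $\eps(C)\le h(C/A)$.
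\end{proof}

\begin{theorem}[The upper bound]\label{thm:upper}
Every admissible pair satisfies
\[h(L/A)+\delta(\cP(A,L))\le D.\]
In particular $\cd_{\cH_k}(G)\le D$.
\end{theorem}
\begin{proof}
Put $\cQ=\cP(A,L)$ and $A_0=A\wedge F$. We shall apply Lemma \ref{lem:comp} to a class $m$ fixed by $G_A\cap G_L$. It then suffices to prove
\begin{equation}\label{eq:goal}
h(L/A)+\eps(B)+\delta(\cR_B)\le D
\end{equation}
for those $B$ with $B\wedge m=A$, $h(B\vee m)>k$ and $\eps(B)\ne-\infty$. For such a $B$, let $U$ and $C$ be as in Lemma \ref{lem:int}, and put $r=\ell(U/A_0)$. Let $Z/A$ be the center of $L/A$.

\medskip
\noindent\emph{Case 1: $Z>A$.} Take $m=Z$, and put $u=k-h(B)$. Then $\delta(\cR_B)\le u$. Since $h(B)+h(Z/A)=h(BZ)>k$, there is a class $A<Z_1\le Z$ with $h(Z_1/A)=u+1$.

By (P2), $[Z_1,L]\le A\wedge F=A_0$. Hence $T=Z_1C/A_0$ is central in $\Lambda=LC/A_0$. Its rank is $j=h(C/A_0)+u+1$, because $Z_1\wedge C=A$. Moreover
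\[h(A_0)+j+\dim(U/A_0)=k+1=h(Z_1B)=h(Z_1CU),\]
so $T$ meets $W=U/A_0$ trivially. Lemma \ref{lem:lines} gives
\[D\ge h(LC/A_0)+h(C/A_0)+u+r,\]
and \eqref{eq:goal} follows from Lemma \ref{lem:int}(c).

\medskip
\noindent\emph{Case 2: $Z=A$.} We proceed in four steps.

\smallskip
\emph{Step 1: a smaller ambient group.} Let $J$ be the largest class that normalizes $A_0$ and centralizes $(L\wedge F)/A_0$. It is normalized by $L$, and we put $K=LJ$. We claim that $x\wedge K>A$ for all $x\in\cQ-\{A\}$.

If $x\wedge F=A_0$, then $x\le J$ by (P2). Otherwise let $F_i$ be the first term of the upper central series of $F$ such that $y=x\wedge F_i\not\le A_0$. Then $[y,L\wedge F]\le x\wedge F_{i-1}\le A_0$. As $A_0\le L\wedge F$, this shows $y\le J$. Since $y\not\le A$, the claim follows.

So $x\mapsto x\wedge K$ is an equivariant deformation retraction of $\cQ-\{A\}$. We replace $\cQ$ by $\{x\in\cQ\mid x\le K\}$.

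\smallskip
\emph{Step 2: the choice of $m$.} Let $N$ be the largest class below $A$ that is normalized by $K$. Then $N\ge A_0$. If $N=K$, then $L=A$ and $\cQ=\{A\}$, and there is nothing to prove. Otherwise let $d$ be the least Hirsch length of a non-trivial normal class of $K/N$. Let $M/N$ be the product of all normal classes of Hirsch length $d$.

We have $M\wedge A=N$. Indeed, if $d=1$, then $M/N$ is central in $K/N$, so $K$ normalizes $M\wedge A$. If $d>1$, then $M/N=[M/N,K/N]$, so $M\le FN$, and $FN\wedge A=A_0N=N$. We take $m=AM$. Note that $B\wedge M=N$.

\smallskip
\emph{Step 3: a module that crosses the threshold $k$.} Put $\Lambda_1=LC/N$. By (P3), $M/N$ is a semisimple $\Lambda_1$-module whose simple summands have dimension at most $d$. Each $x\in\cR_B$ equals $B(x\wedge M)$, where $(x\wedge M)/N$ is a $\Lambda_1$-submodule of dimension $h(x)-h(B)$.

Among the submodules of $M/N$ of dimension at most $k-h(B)$, choose one of largest length $u$, and call it $M_-$. Then $\delta(\cR_B)\le u$. Since $h(BM)>k$, there is a simple submodule $P$ of $M/N$ not contained in $M_-$. By the choice of $u$,
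\[h(B)+\dim M_-+\dim P=k+e\qquad\text{with }1\le e\le\dim P\le d.\]
By (P3), $U$ centralizes $M/N$. Also $UN/N\cong U/A_0$. Thus
\[W=UN/N\oplus M_-\oplus P\]
is an abelian class of $K/N$, and it is a semisimple $\Lambda_1$-module of length $r+u+1$. The class $\bar C=C/N$ is central in $\Lambda_1$. It meets $W$ trivially, since $B\wedge M=N$ and $C\wedge UN=N$. Writing $t=h(\bar C)$, we get
\begin{equation}\label{eq:count}
h(N)+t+\dim W=k+e.
\end{equation}
Since $L/A$ has trivial center, $LC/A=L/A\times C/A$. So $h(L/A)+h(C/A)\le h(\Lambda_1)$. By Lemma \ref{lem:int}(c), inequality \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
D\ge h(\Lambda_1)+\ell(W)-1.
\end{equation}

\smallskip
\emph{Step 4: construction of a frame.} Write $W=W_0\oplus W_1$ as a $\Lambda_1$-module, with $W_0=W\wedge\Lambda_1$. There are three possibilities for $e$.

(i) Suppose $e\le t$. Choose $T\le\bar C$ of rank $t-e+1$. By \eqref{eq:count}, Lemma \ref{lem:lines} applies to $\Lambda_1$, $T$ and $W$. It gives \eqref{eq:goal2}.

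(ii) Suppose $t<e\le t+\dim W_1$. Put $\Lambda=C_{\Lambda_1}(W_1)W_1$. By \eqref{eq:dir}, $h(\Lambda)\ge h(\Lambda_1)+\ell(W_1)$. The class $W_1$ is central in $\Lambda$. Choose $T\le W_1$ of rank $t+\dim W_1-e+1\ge1$. As a $\Lambda$-module, $W_0$ is semisimple of length at least $\ell(W_0)$. By \eqref{eq:count}, Lemma \ref{lem:lines} applies to $\Lambda$, $T$ and $W_0$. It again gives \eqref{eq:goal2}.

(iii) Suppose $e>t+\dim W_1$. Put $\Lambda=K/N$. It contains $\Lambda_1W_1$, so $h(\Lambda)\ge h(\Lambda_1)+\ell(W_1)$. The center of $LC/A$ is $C/A$, so the center of $\Lambda_1$ is $\bar C$. Hence $W_0$ has no trivial summand, and
\[W_0=[W_0,\Lambda_1]\le[\Lambda_1,\Lambda_1]\le(L\wedge F)N/N.\]
Therefore $J$ centralizes $W_0$, and every simple $\Lambda_1$-submodule of $W_0$ is a minimal normal class of $\Lambda$. Since $\dim P\ge e>\dim W_1$, the simple module $P$ meets $W_0$. So $P\le W_0$, and $\dim P=d$ by the minimality of $d$. From \eqref{eq:count} we get
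\[h(N)+\dim W_0-d\le k<h(N)+\dim W_0.\]
Thus a decomposition of $W_0$ into simple summands with $M_0=P$ is a frame with $V=1$. Its weight is $h(\Lambda)+\ell(W_0)-1$, which gives \eqref{eq:goal2}.

\smallskip
The last assertion of the theorem follows from Proposition \ref{prop:fixed}.
\end{proof}

The proof of the lower bound uses the upper bound, to ensure that the class detected by a frame of maximal weight survives.

\begin{theorem}[The lower bound]\label{thm:lower}
$\cd_{\cH_k}(G)\ge D$.
\end{theorem}
\begin{proof}
Fix a frame of weight $D$, with notation as in Definition \ref{def:frame}. The $A$-fixed set of $E_{\cH_k}G$ is a model for the family $\cH_{k-h(A)}$ of $K/A$. Frames of $K/A$ for $k-h(A)$ are $k$-frames of $G$ with the same weight. So we may assume $A=1$ and $G=V\rtimes\Lambda$. Put $L=[\Lambda]$ and $\cQ=\cP(1,L)$.

Let $S$ be the product of the minimal non-trivial normal classes of $\Lambda$. Every $x\in\cQ-\{1\}$ meets $VS$ non-trivially: if $x\wedge V=1$, then $x$ projects injectively onto a normal class of $G/V\cong\Lambda$. Hence $\cQ-\{1\}$ deformation retracts $\Lambda$-equivariantly onto $\cQ_0-\{1\}$, where $\cQ_0=\{x\in\cQ\mid x\le VS\}$.

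By (F1), (F3) and (F4), the products $\prod_{i\in I}M_i$ embed the poset of proper subsets $I$ of $\{0,\dots,p\}$ in $\cQ_0^\Lambda$. Consider the chain
\[1<M_{s+1}<M_{s+1}M_{s+2}<\dots<V<VM_1<\dots<VM_1\cdots M_s.\]
By (F2) it cannot be refined in $\cQ_0$. Suppose that $x\in\cQ_0$ is strictly larger than its last term. Then $x/V$ contains a further simple submodule of $S$, whose dimension is at least $d_0$ by (F3). By (F4) this gives $h(x)>k$, a contradiction. So the chain is maximal in $\cQ_0$, and Lemma \ref{lem:apt} and (P4) give
\[\cd_\Lambda(E(1)\times\Sigma(\cQ))\ge h(\Lambda)+p=D.\]

The set $\Sigma(\cQ)$ is closed under faces in $\Sigma(1)$. Its complement is filtered with pieces of the form $\Sigma(1,L')$. By Theorem \ref{thm:upper} and Proposition \ref{prop:fixed},
\[\cd_\Lambda\bigl(E(1)\times(\Sigma(1)-\Sigma(\cQ))\bigr)\le D.\]
Now \eqref{eq:3} forces $\cd_\Lambda(E(1)\times\Sigma(1))\ge D$, and Theorem \ref{thm:local} finishes the proof.
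\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that $\cd_{\cH_k}(G)=D$. By \eqref{eq:LM} and (P4), it remains to find a model of dimension at most $D$ when $k\ge1$ and $D\le2$. Take $A$ as in \eqref{eq:triv}. Then $h(G/A)\le2$, so $G/A$ is abelian, and $h(A)=k$ by maximality.

Suppose $h(G/A)=2$. Choose a normal class $A_1<A$ such that $P=A/A_1$ is simple. If $P$ is a trivial module, then $h(A_1)=k-1$ and $G/A_1$ contains $\Z^2$. If not, then $G/A_1=P\rtimes\Z^2$ up to commensurability; a complement is the centralizer of an element that acts on $P$ without non-zero fixed vectors. In both cases Lemma \ref{lem:lines}, with $\Lambda=\Z^2$, gives $D\ge3$, a contradiction.

Hence $k=h(G)-1$. An abelian quotient of rank two would also give $D\ge3$, so $A$ is the only normal class of Hirsch length $k$. In particular $A$ is $G$-fixed, and there is an action of $G$ on $\R$ that is a model for $E(A)$.

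Let $\Theta$ be the $G$-set of maximal proper classes other than $A$, and let $x\in\Theta$. Then $x$ is not normal, since otherwise $G/x$ would have Hirsch length one. So $[G_x]=x$. Let $x_0$ be the largest normal class below $x$, and let $P/x_0$ be a minimal normal class of $G/x_0$. Then $xP=G$. The class $x\wedge P$ and the centralizer of $P/x_0$ in $x$ are normal, so both equal $x_0$. By (P3), $G/P\cong x/x_0$ is abelian. It is non-trivial, so it has rank one and $P=A$. Lemma \ref{lem:lines}, with $\Lambda=T=x/x_0$ and $W=A/x_0$, gives $D\ge2$.

If $x,y\in\Theta$ had $x_0\neq y_0$, then $W=A/(x_0\wedge y_0)$ would be semisimple of length two. Lemma \ref{lem:lines}, with $\Lambda=T$ a cyclic complement to $W$, would give $D\ge3$. So $x_0=y_0$. Distinct members of $\Theta$ therefore meet in $x_0$, which lies below $A$.

It follows that an infinite index subgroup $H$ with $[H]\not\le A$ fixes exactly one point of $\Theta$ and no point of $\R$. A finite index subgroup fixes no point of either. If $[H]\le A$, then $\R^H$ is contractible. So the join $\R*\Theta$ is a model for $E_{\cH_k}G$. Its dimension is $1$ if $\Theta$ is empty and $2$ otherwise, which is at most $D$ in both cases.
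\end{proof}

\begin{example}\label{ex:units}
Let $\cO$ be the ring of integers of a totally real field of prime degree $d$, and let $G=\cO\rtimes\cO^\times$. Then $h(G)=2d-1$, and
\[\gd_{\cH_k}(G)=\begin{cases}2d-1&\text{if }0\le k<d,\\ k&\text{if }d\le k\le2d-2.\end{cases}\]
Indeed, a unit of infinite order generates the field. So a class $K$ is either abelian of rank at most $d$, or of the form $\cO\rtimes U$ with $U\neq1$. Frames with $K$ abelian require $k<d$ and have weight at most $2d-1$. If $K=\cO\rtimes U$, there are three kinds of frames. Those with $A\ge\cO$ have weight at most $k-1$. Those with $A=V=1$ have $M_0=\cO$ and $p=0$; they exist when $k<d$, with largest weight $2d-1$. Those with $A=1$ and $V=\cO$ exist when $k\ge d$, with largest weight $(d-1)+(k+1-d)=k$.
\end{example}

\section{Some applications to other families}\label{sec:app}

\subsection{The $\cF_k$-dimension and centralizers}
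In this subsection $\cP$ is the poset associated with $\cF_k$.

\begin{proposition}\label{prop:low}
Let $G$ be any group, and let $A\le B\le L\le G$ be subgroups with $B\cong\Z^{k+1}$, $h(A)\le k$ and $[L,B]\le A$. Then
\[\cd_{\cF_k}(G)\ge\cd_{\cF_0}(L/A)+k-h(A).\]
\end{proposition}
\begin{proof}
Put $p=k-h(A)$, and choose $b_0,\dots,b_p\in B$ independent modulo $A$. The subgroups $\langle A,b_i:i\in I\rangle$, for proper subsets $I$ of $\{0,\dots,p\}$, are normal in $L$ and belong to $\cF_k$. Since $\cP_{\ge[A]}$ has length $p$, Lemma \ref{lem:apt} applies with $\Gamma=L$. The $A$-fixed set of $E([A])$ is a model for $E_{\cF_0}(L/A)$. Now use Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cent}]
Part (a) is the case $A=1$ of Proposition \ref{prop:low}. For (b), the estimate $\delta(\cP(A,L))\le k-h(A)$ and Proposition \ref{prop:fixed} give $\cd_{\cF_k}(G)\le h(G)+k$. Let $Z$ be the center of the class of $G$. If $h(Z)>k$, equality holds by (a).

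Suppose $h(Z)\le k$. By Proposition \ref{prop:fixed}, it suffices to prove $\delta(\cP(1,G))\le k-1$, since for all other pairs the preceding estimate is enough. Normal classes of rank one are central. If $Z=1$, the poset $\cP(1,G)$ thus has length at most $k-1$. Otherwise apply Lemma \ref{lem:comp} with $m=Z$. The classes $B$ that occur satisfy $B\wedge Z=1$ and $h(BZ)>k$. So $B\ne1$, and $B$ contains no normal class of rank one. Hence $\eps(B)+\delta(\cR_B)\le(h(B)-1)+(k-h(B))=k-1$.
\end{proof}

\begin{corollary}
Let $S$ be a compact connected orientable surface, possibly with punctures, with negative Euler characteristic and $b\ge1$ boundary components. For $0\le k<b$ we have
\[\gd_{\cF_k}(\Mod(S))=\cd_{\cF_k}(\Mod(S))=\vcd(\Mod(S))+k.\]
\end{corollary}
\begin{proof}
The inequality $\gd_{\cF_k}(\Mod(S))\le\vcd(\Mod(S))+k$ is proved in \cite{JLS}. The boundary twists generate a central $\Z^b$, so Theorem \ref{thm:cent}(a) gives the matching lower bound.
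\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $D$ be the maximum in the statement. Proposition \ref{prop:low} and (P4) give $\cd_{\cF_k}(G)\ge D$. For the reverse inequality we check the hypothesis of Proposition \ref{prop:fixed}. Let $Z$ be the center of the class of $G$, so that $G/Z$ is abelian, and let $(A,L)$ be admissible.

Suppose $A\ge Z$. Since $h(Z)\le k<n$, there is an abelian class $B\ge Z$ of rank $k+1$. The triple $(Z,B,G)$ shows that
\[D\ge h(G)+k-2h(Z)\ge h(L/A)+k-h(A)\ge h(L/A)+\delta(\cP(A,L)).\]

Otherwise apply Lemma \ref{lem:comp} with $m=AZ$. The classes $B$ that occur satisfy $h(BZ)>k$, because $BZ$ is abelian. By Lemma \ref{lem:soc} we may assume that $B/A$ is a semisimple $L$-module. It is then trivial, as $G$ is virtually nilpotent. Choose $B<B'\le BZ$ of rank $k+1$. The triple $(A,B',LB')$ gives
\[D\ge h(L/A)+k-h(A)\ge h(L/A)+\eps(B)+\delta(\cR_B).\]

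So $\cd_{\cF_k}(G)=D$. If $k\ge1$, then $D\ge n+k\ge3$ and \eqref{eq:LM} gives $\gd_{\cF_k}(G)=D$. The case $k=0$ is (P4).
\end{proof}

For instance, the integral Heisenberg group of Hirsch length $2m+1$ has $\cF_k$-dimension $2m+\max\{1,k-1\}$ for $1\le k\le m$.

\subsection{Arbitrary families}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(a) If $\cF$ is saturated, Proposition \ref{prop:fixed} gives $\cd_\cF(G)\le2h(G)$. Conversely, if $\cd_\cF(G)$ is finite, then by \eqref{eq:LM} there is a finite-dimensional model $X$. Let $H\in\cF$ have finite index in $K$. As $K$ is solvable, there is a series $H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_r=K$ with $H_0\le H$ and quotients of prime order. If $H_i\in\cF$, then $X^{H_i}$ is contractible, and Smith theory gives a point fixed by $H_{i+1}$. By induction $K\in\cF$.

(b) The group $\Z^n$ acts trivially on $\cP$, and $E(W)$ can be taken to be $\R^n/(W\otimes\R)$. The largest $j$ that occurs for $W$ in the statement is $\delta(\cP_{\ge W})$. Subadditivity gives $\cd_{\Z^n}(E(W)\times\Sigma(W))\le n-\dim W+\delta(\cP_{\ge W})$. Equality follows by taking constant coefficients and applying the K\"unneth formula with the torus $E(W)/\Z^n$. Now apply Theorem \ref{thm:local}.
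\end{proof}

\begin{example}\label{ex:graph}
Let $\Delta$ be a simple graph on $\{1,\dots,v\}$ with no cycles of length $3$ or $4$. Let $G$ be the largest class two nilpotent quotient of its right-angled Artin group, and let $k\ge h(G)$. We claim that $\cd_{\cF_k}(G)=v+2$ if $\Delta$ contains a cycle, and that $\cd_{\cF_k}(G)\le v+1$ otherwise.

The family $\cF_k$ is pulled back from a saturated family of $G/[G,G]=\Z^v$, and the two families have the same cohomological dimension. The corresponding poset $\cP$ consists of the subspaces $W\le\Q^v$ such that $\bigwedge^2W$ lies in the span of the $e_i\wedge e_j$ with $ij$ an edge. As $\Delta$ has no triangles, $\dim W\le2$. The non-zero Pl\"ucker coordinates of a plane form a complete multipartite graph. For a plane in $\cP$ this graph is a star, so the plane is $\langle e_i,w\rangle$ with $w$ supported on the neighbors of $i$.

If the closed stars of two distinct vertices $i,j$ share two vertices, these are $i$ and $j$. It follows that a line other than a coordinate line lies in at most one plane of $\cP$. So the graph $|\cP_{>0}|$ contains a cycle if and only if $\Delta$ does. The claim follows from Theorem \ref{thm:all}(b), since the subspaces $W\neq0$ contribute at most $v$.
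\end{example}

\end{document}
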